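\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kern}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rHom}{\mathcal{H}\mathit{om}}
\newcommand{\rMod}{\mathcal{M}\mathit{od}}
\newcommand{\rQch}{\mathcal{Q}\mathit{ch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ovl}{\overline}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
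\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\zzz}{\mathcal{Z}}

\title[A Nakayama lemma and deformations of ringed spaces]{A Nakayama lemma for abelian categories and deformations of ringed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lowen's theorem that the flat deformations of the abelian category $\Mod(\ooo)$ on a ringed space correspond to the deformations of $\ooo$ as an algebroid stack. It rests on a Nakayama lemma for exact functors out of a flat abelian category. The same argument applies to $\Qch(\ooo)$ on a quasi-compact separated scheme.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Algebroid stacks entered deformation quantization through the work of Kashiwara \cite{kashiwara} and Kontsevich \cite{kontsevich}. Local quantizations of a structure sheaf $\ooo$ which do not glue to a sheaf of algebras may still glue to a linear stack, and the modules over that stack deform the abelian category $\Mod(\ooo)$. Lowen \cite{lowen} proved that all flat infinitesimal deformations of $\Mod(\ooo)$ arise in this way. The purpose of this paper is to derive her theorem directly from the definition of flatness.

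\medskip

The setting is that of Lowen and Van den Bergh \cite{LV}. We fix a surjection $S \lra R$ of commutative coherent rings with nilpotent kernel $I$. As in \cite{LV}, $R$ is finitely presented over $S$, that is, $I$ is finitely generated. The objects of an $S$-linear abelian category $\ddd$ which are killed by $I$ form an abelian subcategory $\ddd_R$, and an equivalence $\ccc \cong \ddd_R$ makes $\ddd$ a \emph{deformation} of $\ccc$. The central part of the result reads as follows.

\begin{theorem}[Lowen]\label{intro1}
Let $\aaa$ be a locally flat $R$-linear algebroid prestack on a topological space $X$, for instance a flat sheaf of $R$-algebras. Then $\bbb \longmapsto \Mod(\bbb)$ is an equivalence between
\begin{enumerate}
\item locally flat weak linear deformations of $\aaa$
\item flat deformations of the abelian category $\Mod(\aaa)$
\end{enumerate}
Every $\bbb$ in (1) is algebroid.
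\end{theorem}

The complete statement \cite[Theorem 3.14]{lowen} compares five deformation problems. It is proved below as Theorem \ref{main}.

\medskip

We keep Lowen's construction of $\bbb$. A deformation $\ddd$ is localized to categories $\ddd(U)$ for $U \subset X$ open, and $\bbb(U)$ consists of the flat lifts to $\ddd(U)$ of objects of $\aaa(U)$. The difficulty is to prove that $\ddd \cong \Mod(\bbb)$. The proof in \cite{lowen} starts from the theorem that $\ddd$ is a Grothendieck category \cite[Theorem 6.29]{LV}. It lifts the compatibility of the localizations, the extensions by zero and the descent property, and it obtains local lifts of objects and maps from the obstruction theory of \cite{lowenobs}. Finally it presents $\ddd$ as a category of sheaves on an additive site, by lifting the three hypotheses of the generalized Gabriel--Popescu theorem \cite{lowenGP}, and identifies the topology of this site.

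None of these results is used here. Our main tool is the following statement (Theorem \ref{nakayama}), whose proof takes three paragraphs.

\begin{theorem}\label{intro2}
Let $\Phi: \ddd \lra \ddd'$ be an exact $S$-linear functor between abelian categories, with $\ddd$ flat. If $\ddd_R \lra \ddd'_R$ is an equivalence, then so is $\Phi$.
\end{theorem}

The functor $\ddd \lra \Mod(\bbb)$ given by $M \longmapsto \rHom(-,M)$ restricts to the identity of $\Mod(\aaa)$, so it suffices to prove that it is exact. This can be checked at a point $x \in X$. In the category of germs at $x$ of $\aaa$-modules, the objects of $\aaa$ are projective. We show by an elementary argument that projectives lift to projectives in any flat deformation (Proposition \ref{projlift}). Applied to germs, this gives at once the local existence of lifts, the fact that $\bbb$ deforms $\aaa$, and the required exactness.

We never form an infinite sum or glue anything in $\ddd$. That $\ddd$ is Grothendieck, and that the $\ddd(U)$ form a stack of compatible localizations, are consequences of the theorem. No reduction to the case $I^2 = 0$ is needed either.

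\medskip

In \S\ref{parqch} we use the same argument to recover the equivalence between the deformations of $\Mod(\ooo)$ and of $\Qch(\ooo)$ on a quasi-compact separated scheme \cite[Corollary 3.27]{lowen}. We do not revisit the further descriptions by twisted presheaves, for which we refer to \cite{lowen} and \cite{DLL}.

\medskip

The closest precedent of Theorem \ref{intro2} known to us is \cite[Theorem 7.3]{LV}, which serves in \cite{lowen} to lift full faithfulness of functors between flat deformations. The other two results about abelian categories that we need are known. Proposition \ref{projlift} is dual to the lifting of injectives in \cite[\S 6]{LV} (see also \cite{lowenobs}), and Proposition \ref{quotient} is the elementary part of \cite[\S 7]{LV}. We prove both. Thus the proof of Theorem \ref{main} quotes only standard facts on Gabriel quotients, sheaves and stacks, in which no deformation occurs.

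\section{Flat abelian categories}

\subsection{Flatness and reduction modulo $I$}

From now on all categories and functors are $S$-linear, and $n \geq 1$ is an integer with $I^n = 0$. The space $X$ plays no role in this chapter.

Let $M$ be an object of an abelian category $\ddd$. Generators $s_1, \dots, s_r$ of $I$ define maps $M^r \lra M$ and $M \lra M^r$. We write $IM$ for the image of the first and $M[I]$ for the kernel of the second. A finitely presented $S$-module $Y$ has a resolution by finite free modules, and this defines objects $Y \otimes_S M$ and $\Tor_i^S(Y,M)$ of $\ddd$, with the usual natural long exact sequences in $M$. Exact functors commute with all these operations. We abbreviate
$$\ovl{M} = R \otimes_S M = M/IM, \qquad T(M) = \Tor_1^S(R,M).$$
The objects of $\ddd_R$ are called \emph{$R$-objects}. They are closed under subquotients.

\begin{definition}[{\cite[Proposition 3.1(3), Definition 3.2]{LV}}]\label{defflat}
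The abelian category $\ddd$ is \emph{flat} if for each $M \in \ddd$ and each finitely presented $Y$ there is an epimorphism $P \lra M$ which induces zero on $\Tor_1^S(Y,-)$.
\end{definition}

An object $M$ is \emph{flat} if $\Tor_1^S(Y,M) = 0$ for all such $Y$. If every object is a quotient of a flat one, then $\ddd$ is flat.

\begin{lemma}\label{nak}
Let $f: M \lra N$ be a map in an abelian category.
\begin{enumerate}
\item If $\ovl{f}$ is an epimorphism, then so is $f$.
\item If $\ovl{f}$ is an isomorphism, the connecting map $T(N) \lra \ovl{\Kern(f)}$ is an epimorphism. If in addition $T(N) = 0$, then $f$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ovl{C} = 0$, then $C = I^nC = 0$. For (1), take $C = \Coker(f)$. For (2), take $C = \Kern(f)$ and use the exact sequence $T(N) \lra \ovl{C} \lra \ovl{M} \lra \ovl{N}$.
\end{proof}

\subsection{A Nakayama lemma for exact functors}

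\begin{theorem}\label{nakayama}
Let $\Phi: \ddd \lra \ddd'$ be an exact functor between abelian categories which restricts to an equivalence $\ddd_R \lra \ddd'_R$. If $\ddd$ is flat, then $\Phi$ is an equivalence.
\end{theorem}

\begin{proof}
If $\Phi(M) = 0$, then $\Phi(\ovl{M}) = 0$, so $\ovl{M} = 0$ and $M = 0$. Being exact, $\Phi$ is therefore faithful and reflects isomorphisms.

Next we show that every subobject $N \subset \Phi(M)$ comes from a subobject of $M$. We use induction on an integer $k$ with $I^kN = 0$, the case $k = 0$ being trivial. By induction, $IN = \Phi(M_1)$ with $M_1 \subset M$. Then $N/IN$ is a subobject of $\Phi(M/M_1)[I] = \Phi((M/M_1)[I])$. By the equivalence on $R$-objects it equals $\Phi(M_2/M_1)$ for some $M_1 \subset M_2 \subset M$, and so $N = \Phi(M_2)$. In particular, the graph of a map $f: \Phi(M) \lra \Phi(M')$ comes from a subobject $\Gamma \subset M \oplus M'$. The projection $\Gamma \lra M$ is invertible because $\Phi$ reflects isomorphisms, and $f$ is the image of $M \cong \Gamma \lra M'$. Hence $\Phi$ is fully faithful. Its essential image contains $\ddd'_R$ and is closed under finite sums, subobjects and quotients.

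Finally, let $E \in \ddd'$ with $I^kE = 0$. We show by induction on $k$ that $E$ is in the essential image. For $k \geq 1$, the object $F = I^{k-1}E$ is an $R$-object, and by induction $E/F \cong \Phi(G)$ for some $G$. Choose an epimorphism $P \lra G$ which induces zero on $T$, and form the pullback
$$\xymatrix{0 \ar[r] & F \ar[r] \ar@{=}[d] & {E'} \ar[r] \ar[d] & {\Phi(P)} \ar[r] \ar[d] & 0 \\
0 \ar[r] & F \ar[r] & E \ar[r] & {\Phi(G)} \ar[r] & 0}$$
The connecting map $T(\Phi(P)) \lra \ovl{F} = F$ of the upper row factors through the zero map $T(\Phi(P)) \lra T(\Phi(G))$. So $F \lra \ovl{E'}$ is a monomorphism, and therefore so is
$$E' \lra \Phi(P) \oplus \ovl{E'}.$$
The target is in the essential image. Hence so are $E'$ and its quotient $E$.
\end{proof}

\subsection{Lifting projective objects}

By a \emph{lift} of $A \in \ddd_R$ we mean an object $B \in \ddd$ with $\ovl{B} \cong A$ and $T(B) = 0$.

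\begin{proposition}\label{projlift}
Let $\ddd$ be a flat abelian category and let $A$ be projective in $\ddd_R$. Then $A$ has a lift, and every lift of $A$ is projective and flat in $\ddd$.
\end{proposition}

Both assertions come from the next lemma, which does not require flatness.

\begin{lemma}\label{shrink}
Let $A$ be projective in $\ddd_R$. Every epimorphism $M \lra A$ in $\ddd$ induces an isomorphism $\ovl{B} \cong A$ for some subobject $B \subset M$.
\end{lemma}

\begin{proof}
We use induction on $k \geq 1$ with $I^kM = 0$. For $k = 1$, take the image of a section. For $k > 1$, put $N = I^{k-1}M$. The induction hypothesis for $M/N \lra A$ gives a subobject $N \subset M' \subset M$ which maps onto $A$ with kernel $IM' + N$. Choose a section of $\ovl{M'} \lra A$ and let $B \subset M'$ be the preimage of its image. Then $B$ maps onto $A$ with kernel $IM'$. We have $M' = B + IM' + N$, so $M' = B + N$ by Lemma \ref{nak}(1). Since $IN = 0$, it follows that $IM' = IB$.
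\end{proof}

\begin{proof}[Proof of Proposition \ref{projlift}]
Let $B$ be a lift and $M \lra B$ an epimorphism. Lemma \ref{shrink}, applied to $M \lra B \lra A$, gives $B' \subset M$ such that $B' \lra B$ is invertible modulo $I$. By Lemma \ref{nak}(2) it is invertible. Thus every epimorphism onto $B$ splits, and $B$ is projective. In particular the epimorphisms of Definition \ref{defflat} split, so $B$ is flat.

To find a lift, we construct epimorphisms
$$B_n \lra B_{n-1} \lra \cdots \lra B_0 = A$$
which are invertible modulo $I$ and induce zero on $T$. Given $B_k$, choose an epimorphism $P \lra B_k$ which induces zero on $T$, and obtain $B_{k+1} \subset P$ by applying Lemma \ref{shrink} to $P \lra B_k \lra A$. The map $B_{k+1} \lra B_k$ is an epimorphism by Lemma \ref{nak}(1). Put $J_k = \Kern(B_n \lra B_k)$. In the commutative square
$$\xymatrix{{T(B_{k+1})} \ar[r] \ar[d]_0 & {\ovl{J_{k+1}}} \ar[d] \\ {T(B_k)} \ar[r] & {\ovl{J_k}}}$$
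the upper arrow is an epimorphism by Lemma \ref{nak}(2). So the right arrow is zero, which means that $J_{k+1} \subset IJ_k$. Since $J_0 = IB_n$, we get $J_{n-1} \subset I^nB_n = 0$. Hence $B_n \lra B_{n-1}$ is an isomorphism which induces zero on $T$, and $T(B_n) = 0$.
\end{proof}

\subsection{Quotient categories}

The Gabriel quotient $\ddd/\zzz$ by a Serre subcategory \cite[Ch.~III, \S 1]{gabriel} has the same objects as $\ddd$, and its maps are given by
\begin{equation}\label{gab}
\Hom_{\ddd/\zzz}(M,N) = \varinjlim \Hom_{\ddd}(M', N/N'),
\end{equation}
where $M' \subset M$ and $N' \subset N$ satisfy $M/M', N' \in \zzz$. The functor $\ddd \lra \ddd/\zzz$ is the universal exact functor killing $\zzz$.

For a Serre subcategory $\zzz$ of $\ddd_R$, let $\langle \zzz \rangle \subset \ddd$ consist of the objects which have a finite filtration with subquotients in $\zzz$. This is a Serre subcategory of $\ddd$, and $\langle \zzz \rangle \cap \ddd_R = \zzz$.

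\begin{proposition}\label{quotient}
The category $\ddd/\langle \zzz \rangle$ is a deformation of $\ddd_R/\zzz$. It is flat if $\ddd$ is flat.
\end{proposition}

\begin{proof}
The functor $\ddd_R/\zzz \lra (\ddd/\langle \zzz \rangle)_R$ is fully faithful by \eqref{gab}, since subquotients of $R$-objects are $R$-objects. It is essentially surjective because an $R$-object $M$ of the quotient is isomorphic there to $\ovl{M} \in \ddd_R$. Flatness passes along any exact functor which is surjective on objects.
\end{proof}

If $\ddd_R/\zzz$ has small $\Hom$-sets, then so does $\ddd/\langle \zzz \rangle$, as one sees by filtering both arguments by the powers of $I$.

\section{Deformations of categories of sheaves}

We now fix a topological space $X$. After setting up the relevant kinds of deformations, we prove the main theorem in \S\ref{parmain} by applying Proposition \ref{projlift} to germs and Theorem \ref{nakayama} to sections.

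Two deformations of the same object are \emph{equivalent} if they are related by an equivalence which respects their structure maps up to a given isomorphism. An \emph{equivalence between two kinds of deformations} is a pair of constructions which are functorial for such equivalences and inverse to each other up to natural equivalence. In particular it gives a bijection on equivalence classes. Our constructions and comparison maps are canonical, so their functoriality holds by transport of structure.

\subsection{Fibered categories and their germs}\label{pargerms}

Let $\uuu$ be a basis of $X$ which contains $X$ and is closed under finite intersections. Except in \S\ref{parqch}, one may take all open subsets. A \emph{fibered category} $\fff$ is a contravariant pseudofunctor from $\uuu$ to $S$-linear categories. For $M, N \in \fff(U)$, we write $\rHom(M,N)$ for the sheaf associated to $V \longmapsto \Hom(M|_V, N|_V)$.

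The \emph{category of germs} $\fff_x$ at $x \in X$ has as objects those of all the $\fff(U)$ with $x \in U$, and its maps are the germs of maps defined near $x$. Thus $\fff_x(M,N) = \rHom(M,N)_x$. The fibered category $\fff$ is \emph{algebroid} if each $\fff_x$ has exactly one isomorphism class, and \emph{locally flat} if the modules $\fff_x(M,N)$ are flat over $S$ (over $R$, when we speak of an $R$-linear $\fff$). These are the definitions of \cite{lowen}, read at a point. Germs and these two notions make sense on any basis.

We use two standard facts on stacks (see \cite[Ch.~II]{giraud}, and \cite{moerdijk} for the first).
\begin{itemize}
\item[(A)] A fibered category has the same germs as its associated stack. A morphism induces an equivalence of associated stacks if and only if it induces equivalences on all categories of germs.
\item[(B)] For any basis $\vvv$ of $X$, restriction is a 2-equivalence from stacks on $X$ to stacks on $\vvv$. The sections over an open $W$ are recovered as compatible families of sections over the $V \in \vvv$ contained in $W$.
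\end{itemize}

We call a fibered category $\eee$ \emph{abelian} if the $\eee(U)$ are abelian and the restriction functors are exact. Such an $\eee$ is \emph{flat} if all $\eee(U)$ are flat abelian categories. Each $\eee_x$ is a filtered colimit of abelian categories along exact functors. So it is abelian, the functors $\eee(U) \lra \eee_x$ are exact, and every short exact sequence in $\eee_x$ comes from one in some $\eee(U)$. If $\eee$ is flat, then so is $\eee_x$.

An abelian $\eee$ is a \emph{fibered category of localizations} \cite[Definition 2.4]{lowen} if the $\eee(U)$ are Grothendieck categories, the restrictions $\eee(W) \lra \eee(U)$ have fully faithful right adjoints, and their kernels $\zzz_W(U)$ satisfy
\begin{equation}\label{compat}
\zzz_W(U \cap V) = \zzz_W(U) \ast \zzz_W(V) \qquad (U, V \subset W).
\end{equation}
Here $\zzz \ast \zzz'$ consists of the objects having a subobject in $\zzz$ with quotient in $\zzz'$.

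\subsection{Modules over an algebroid}

Let $\bbb$ be an algebroid fibered category. A \emph{$\bbb$-module} $F$ is a morphism from $\bbb^{\mathrm{op}}$ to the stack of sheaves of $S$-modules. It assigns a sheaf $F(B)$ on $U$ to each $B \in \bbb(U)$. (For covariant modules, replace $\bbb$ by its opposite throughout.) Since the target is a stack, the categories $\Mod(\bbb|_U)$ form a stack $\rMod(\bbb)$, which depends only on the stack associated to $\bbb$. An object $B \in \bbb(U)$ defines $h_B = \rHom(-,B) \in \Mod(\bbb|_U)$, and Yoneda's lemma reads
\begin{equation}\label{yoneda}
\rHom(h_B, F) = F(B).
\end{equation}
Kernels and colimits of modules are computed on the sheaves $F(B)$, hence on their stalks. For an inclusion $j: V \subset U$, extension by zero and direct image of sheaves give a left adjoint $j_!$ and a fully faithful right adjoint $j_\ast$ of restriction:
$$(j_!F)(B) = j_!(F(B|_V)), \qquad (j_\ast F)(B) = j_\ast(F(B|_V)) \qquad (B \in \bbb(U)),$$
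and likewise over smaller open sets.

\begin{proposition}\label{mod}
The stack $\rMod(\bbb)$ is a fibered category of localizations. If $\bbb$ is locally flat, then $\rMod(\bbb)$ and the objects $h_B$ are flat.
\end{proposition}

\begin{proof}
By \eqref{yoneda}, the modules $j_!h_B$ generate $\Mod(\bbb|_U)$. A set of them suffices: choose one object near each point and take all its restrictions. Filtered colimits are exact on stalks, so the category is Grothendieck. If $F$ vanishes on $U \cap V$, then its submodule $j_!(F|_V)$ vanishes on $U$ and the quotient vanishes on $V$. This is the nontrivial inclusion in \eqref{compat}. Finally, each stalk of $(j_!h_B)(B')$ is either $\bbb_x(B',B)$ or zero. So if $\bbb$ is locally flat, all sums of modules $j_!h_B$ are flat, and every module is a quotient of such a sum.
\end{proof}

\subsection{Weak linear deformations}\label{parlin}

Let $\aaa$ be an $R$-linear algebroid prestack. Neither its modules nor its weak deformations change when we pass to the associated stack. We therefore assume that $\aaa$ is a stack, and we identify it by \eqref{yoneda} with its essential image in $\rMod(\aaa)$.

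A \emph{weak linear deformation} of $\aaa$ \cite[\S 3.1]{lowen} is an $S$-linear stack $\bbb$ with an equivalence from the stack associated to $R \otimes_S \bbb$ to $\aaa$. Here $R \otimes_S -$ is applied to the $\Hom$-modules. By (A), this amounts to a morphism $p: \bbb \lra \aaa$ such that
\begin{equation}\label{weak}
R \otimes_S \bbb_x \lra \aaa_x \quad \text{is an equivalence for every } x \in X.
\end{equation}
We allow any fibered category $\bbb$ with a morphism $p$ satisfying \eqref{weak} to stand for the deformation given by its associated stack.

\begin{proposition}\label{lintoab}
Let $p: \bbb \lra \aaa$ satisfy \eqref{weak}.
\begin{enumerate}
\item Each $\bbb_x \lra \aaa_x$ is bijective on isomorphism classes. So $\bbb$ is algebroid.
\item Composition with $p$ is an equivalence $p^\ast: \rMod(\aaa) \lra \rMod(\bbb)_R$.
\item For $B \in \bbb(U)$, the functor $p$ induces an isomorphism $\ovl{h_B} \cong p^\ast h_{pB}$.
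\end{enumerate}
\end{proposition}

\begin{proof}
(1) Surjectivity is part of \eqref{weak}. Given an isomorphism $pB \cong pB'$ in $\aaa_x$, lift it and its inverse to $\bbb_x$. The two composites are congruent to identities modulo the nilpotent ideal $I$, so they are invertible, and $B \cong B'$.

(2) A $\bbb$-module killed by $I$ is the same as a module over $R \otimes_S \bbb$, whose associated stack is $\aaa$.

(3) On stalks this is the isomorphism $R \otimes_S \bbb_x(B',B) \cong \aaa_x(pB',pB)$.
\end{proof}

\subsection{Abelian deformations of fibered categories}

A \emph{flat deformation} of an $R$-linear abelian fibered category $\ccc$ is a flat abelian fibered category $\eee$ with an equivalence $\ccc \cong \eee_R$. It is a \emph{localization deformation} if $\eee$ is a fibered category of localizations, and a \emph{localization stack deformation} if $\eee$ is moreover a stack. Neither condition is imposed in the following variant of \cite[Proposition 3.6]{lowen}.

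\begin{proposition}\label{global}
Suppose that all restriction functors $\ccc(X) \lra \ccc(U)$ have fully faithful right adjoints. Then $\eee \longmapsto \eee(X)$ is an equivalence between
\begin{enumerate}
\item flat deformations of the abelian fibered category $\ccc$
\item flat deformations of the abelian category $\ccc(X)$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zzz(U)$ be the kernel of $\ccc(X) \lra \ccc(U)$. An exact functor with a fully faithful right adjoint identifies its target with the quotient by its kernel \cite[Ch.~III, \S 2]{gabriel}. So $\ccc$ is equivalent to $U \longmapsto \ccc(X)/\zzz(U)$. For $\ddd$ as in (2), put
$$\widetilde{\ddd}(U) = \ddd/\langle \zzz(U) \rangle.$$
By Proposition \ref{quotient} this is a flat deformation of $\ccc$, and $\widetilde{\ddd}(X) = \ddd$.

Conversely, let $\eee$ be as in (1) and put $\ddd = \eee(X)$. The exact functor $\ddd \lra \eee(U)$ kills $\zzz(U)$, hence also $\langle \zzz(U) \rangle$. So the restriction functors induce a morphism $\widetilde{\ddd} \lra \eee$. Each $\widetilde{\ddd}(U) \lra \eee(U)$ is exact and restricts on $R$-objects to the equivalence $\ccc(X)/\zzz(U) \lra \ccc(U)$. It is an equivalence by Theorem \ref{nakayama}.
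\end{proof}

\subsection{Comparison of linear and abelian deformations}\label{parmain}

We come to \cite[Theorem 3.14]{lowen}. In its statement $\uuu$ consists of all open subsets of $X$.

\begin{theorem}\label{main}
For a locally flat $R$-linear algebroid prestack $\aaa$ on $X$ and any basis $\vvv$ of $X$, the following kinds of deformations are equivalent:
\begin{enumerate}
\item locally flat weak linear deformations of $\aaa$
\item flat deformations of the abelian category $\Mod(\aaa)$
\item flat localization deformations of $\rMod(\aaa)$
\item flat localization stack deformations of $\rMod(\aaa)$
\item locally flat weak linear deformations of $\aaa|_{\vvv}$
\end{enumerate}
A deformation $\bbb$ in (1) is algebroid. It corresponds to $\Mod(\bbb)$ in (2), to $\rMod(\bbb)$ in (3) and (4), and to $\bbb|_{\vvv}$ in (5).
\end{theorem}

\begin{proof}
As in \S\ref{parlin}, we take $\aaa$ to be a stack. Condition \eqref{weak} and local flatness involve only germs, so (1) and (5) are equivalent by (B). By Propositions \ref{mod} and \ref{global}, (2) is equivalent to
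\begin{enumerate}
\item[($\ast$)] flat deformations $\eee$ of the abelian fibered category $\rMod(\aaa)$.
\end{enumerate}
By Propositions \ref{lintoab} and \ref{mod}, a deformation $\bbb$ in (1) is algebroid and $\rMod(\bbb)$ belongs to ($\ast$). In the other direction, Proposition \ref{abtolin} below attaches to $\eee$ a deformation $\LLL(\eee)$ in (1) and an exact morphism
$$\Phi: \eee \lra \rMod(\LLL(\eee))$$
which restricts to the equivalence $p^\ast$ on $R$-objects. Theorem \ref{nakayama}, applied on each open set, shows that $\Phi$ is an equivalence of deformations. By Proposition \ref{loop} below, $\bbb$ is equivalent to $\LLL(\rMod(\bbb))$. Hence (1) and ($\ast$) are equivalent.

In particular, every $\eee$ in ($\ast$) is equivalent to some $\rMod(\bbb)$. By Proposition \ref{mod} it is a stack and a fibered category of localizations. So (3) and (4) both coincide with ($\ast$).
\end{proof}

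It remains to prove the two propositions. With \S\ref{parqch} in mind, we let $\ccc$ be either $\rMod(\aaa)$ or a full fibered subcategory of it which contains $\aaa$ and is closed under finite sums, kernels and cokernels. For a flat deformation $\eee$ of $\ccc$, let $\LLL = \LLL(\eee)$ be the full fibered subcategory of lifts:
$$\LLL(U) = \{ B \in \eee(U) \mid \ovl{B} \in \aaa(U), \ T(B) = 0 \}.$$
Reduction modulo $I$ is a morphism $p: \LLL \lra \aaa$. We define $\Phi: \eee \lra \rMod(\LLL)$ by
$$\Phi(M)(B) = \rHom(B, M|_V) \qquad (M \in \eee(U), \ B \in \LLL(V), \ V \subset U).$$

\begin{proposition}\label{abtolin}
The morphism $p: \LLL \lra \aaa$ is a locally flat weak linear deformation. The morphism $\Phi$ is exact, and its restriction to $\ccc$ is isomorphic to $p^\ast$.
\end{proposition}

\begin{proof}
Fix $x \in X$. The abelian category $\eee_x$ is flat, and $(\eee_x)_R \cong \ccc_x$ because an $R$-object $M$ is isomorphic to $\ovl{M}$. Every $A \in \aaa_x$ is projective in $\ccc_x$, since $\ccc_x(A,F) = F(A)_x$ by \eqref{yoneda}. By Proposition \ref{projlift}, $A$ has a lift $B \in \eee_x$. The relations $\ovl{B} \cong A$ and $T(B) = 0$ then hold on a neighborhood of $x$. So $\LLL_x \lra \aaa_x$ is essentially surjective.

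By the same proposition, all objects $B, B' \in \LLL_x$ are projective and flat in $\eee_x$. Thus $\eee_x(B,-)$ is an exact functor to $S$-modules, and it commutes with $\Tor_i^S(Y,-)$. It follows that $\eee_x(B,B')$ is a flat $S$-module and that
$$R \otimes_S \eee_x(B,B') \cong \eee_x(B, \ovl{B'}) = \aaa_x(\ovl{B}, \ovl{B'}).$$
This proves \eqref{weak} and local flatness. Moreover the stalk $\Phi(M)(B)_x = \eee_x(B,M)$ is exact in $M$, so $\Phi$ is exact. Finally, for $F$ in $\ccc$ we have $\rHom(B,F) = \rHom(\ovl{B},F) = F(pB)$ by \eqref{yoneda}.
\end{proof}

\begin{proposition}\label{loop}
For a locally flat weak linear deformation $\bbb$ of $\aaa$, the assignment $B \longmapsto h_B$ induces an equivalence of weak deformations $\bbb \lra \LLL(\rMod(\bbb))$.
\end{proposition}

\begin{proof}
By Propositions \ref{mod} and \ref{lintoab}(3), $h_B$ is a lift of $pB$. So we obtain a morphism over $\aaa$. On germs it is fully faithful by \eqref{yoneda}, and it is essentially surjective because both sides are algebroid by Proposition \ref{lintoab}(1). Now apply (A).
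\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The quasi-coherent case}\label{parqch}

Let $(X,\ooo)$ be a quasi-compact separated scheme, flat over $R$. We take for $\uuu$ the quasi-compact open subsets, for $\aaa$ the stack of line bundles (the stack associated to $\ooo$), and for $\ccc = \rQch(\ooo)$ the quasi-coherent sheaves. By (B), this choice of $\uuu$ does not affect weak deformations or modules.

Let $\bbb$ be a locally flat weak linear deformation of $\aaa$. Call a $\bbb|_U$-module \emph{quasi-coherent} if it has a finite filtration whose subquotients are quasi-coherent $\ooo_U$-modules. These modules form a full fibered subcategory $\rQch(\bbb)$ of $\rMod(\bbb)$, with sections $\Qch(\bbb|_U)$.

\begin{proposition}\label{qchflat}
The fibered category $\rQch(\bbb)$ contains the modules $h_B$ and is closed under kernels and cokernels. It is a flat deformation of $\rQch(\ooo)$.
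\end{proposition}

\begin{proof}
If $P$ is a flat module, then $I^kP/I^{k+1}P \cong (I^k/I^{k+1}) \otimes_R \ovl{P}$. So $P$ is quasi-coherent whenever $\ovl{P}$ is. This applies to any sum of copies of $h_B$.

Let $f: M \lra N$ be a map of quasi-coherent modules. To see that $\Kern(f)$ and $\Coker(f)$ have filtrations as above which are no longer than those of $M$ and $N$ respectively, we use induction on the sum of the two lengths. For lengths at most one this is standard. If $M$ has length greater than one, let $M'$ be an intermediate step of its filtration, and consider the induced maps $f': M' \lra N$ and $f'': M/M' \lra \Coker(f')$. Then $\Coker(f) = \Coker(f'')$ and $\Kern(f)/\Kern(f') \cong \Kern(f'')$, so the induction hypothesis applies. The case where $N$ has length greater than one is dual. Since quasi-coherent sheaves are closed under extensions among $\ooo$-modules, we also have $\rQch(\bbb)_R = \rQch(\ooo)$.

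It remains to prove flatness. If $M$ is quasi-coherent, each sheaf $M(B)$ is an iterated extension of quasi-coherent sheaves, so it has no higher cohomology on affine open sets. Let $V$ be an affine open set on which there is a $B \in \bbb(V)$ with $pB \cong \ooo_V$, and let $M \in \Qch(\bbb|_V)$. The vanishing for $IM$ shows that
$$\Hom(h_B, M) = \Gamma(V, M(B)) \lra \Gamma(V, \ovl{M})$$
is surjective. As $\ovl{M}$ is generated by its global sections, Lemma \ref{nak}(1) shows that $M$ is a quotient of a sum of copies of $h_B$. Hence $\Qch(\bbb|_V)$ is flat.

For general $U \in \uuu$ we argue as in \cite[Proposition 3.12(2)]{lowen}. Cover $U$ by finitely many $j_i: V_i \subset U$ as above. Each $V_i$ has affine intersection with every affine open set, so $j_{i\ast}$ is exact on $\Qch(\bbb|_{V_i})$. It preserves quasi-coherence of $\ooo$-modules, and therefore of $\bbb$-modules. Now flatness is self-dual \cite[Proposition 3.1]{LV}: an abelian category is flat if and only if for all $Y$ and $M$ there is a monomorphism $M \lra N$ which induces zero on $\Ext^1_S(Y,-)$, the functor dual to $\Tor_1^S(Y,-)$. Given $Y$ and $M \in \Qch(\bbb|_U)$, choose such monomorphisms $M|_{V_i} \lra N_i$. Then
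$$M \lra \bigoplus_i j_{i\ast}(M|_{V_i}) \lra \bigoplus_i j_{i\ast}N_i$$
is a monomorphism which induces zero on $\Ext^1_S(Y,-)$.
\end{proof}

\begin{theorem}
For a quasi-compact separated scheme $(X,\ooo)$ which is flat over $R$, the following kinds of deformations are equivalent:
\begin{enumerate}
\item locally flat weak linear deformations of $\ooo$
\item flat deformations of the abelian category $\Mod(\ooo)$
\item flat deformations of the abelian category $\Qch(\ooo)$
\end{enumerate}
The deformation $\bbb$ corresponds to $\Mod(\bbb)$ and to $\Qch(\bbb)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to compare (1) and (3). Direct images from quasi-compact open subsets preserve quasi-coherence, so Proposition \ref{global} identifies (3) with the flat deformations $\eee$ of $\rQch(\ooo)$. Propositions \ref{qchflat} and \ref{abtolin} give constructions $\bbb \longmapsto \rQch(\bbb)$ and $\eee \longmapsto \LLL(\eee)$. Every object of $\eee(U)$ has a finite filtration with subquotients in $\Qch(\ooo_U)$, so the exact morphism $\Phi$ takes values in $\rQch(\LLL(\eee))$. By Theorem \ref{nakayama} it is an equivalence $\eee \cong \rQch(\LLL(\eee))$. On the other hand, the morphism of Proposition \ref{loop} factors through the full fibered subcategory $\LLL(\rQch(\bbb))$ of $\LLL(\rMod(\bbb))$. So $\bbb \lra \LLL(\rQch(\bbb))$ is an equivalence on germs, and hence an equivalence of weak deformations.
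\end{proof}

\end{document}
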